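\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\amp}{\operatorname{amp}}
\newcommand{\tup}{\operatorname{tup}}
\newcommand{\HS}{\mathrm{HS}}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\title{Rational angles in lattices of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dvornicich, Lombardo, Veneziano and Zannier classified the angles commensurable with $\pi$ in plane lattices of rank $2$. We extend the uniform bounds given by their classification to every rank and every dimension. A subgroup of the plane of rank $r$ contains $O(r^2\log\log r)$ directions at pairwise rational angles, and its rational angles take $O(r^4\log\log r)$ values. Both orders are attained, and we also find the sharp dependence on a real field of coefficients. For lattices in $\R^n$ we prove polynomial bounds, and we construct lattices whose rational angles take $\gg n^4\log\log n$ values.
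\end{abstract}

\maketitle

An angle is called \emph{rational} if its amplitude is a rational multiple of $\pi$. The papers \cite{DVZ} and \cite{DLVZ} determine the configurations of rational angles that occur in a plane lattice. Their classification contains two uniform statements: a plane lattice has at most six directions at pairwise rational angles, and a plane lattice without complex multiplication has at most six rational angles altogether.

\medskip

Here we ask what becomes of these statements when the rank is no longer $2$. One may stay in the plane and take a finitely generated group of higher rank, such as the one generated by the vertices of a polygon or of a Penrose tiling. One may allow coefficients in a real number field. One may also pass to lattices in $\R^n$, a problem mentioned in the introduction of \cite{DVZ}. In the first two settings we find the exact order of growth. In the third we prove that the growth is polynomial.

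\subsection{Earlier work}
The method of \cite{DVZ,DLVZ} is to eliminate the lattice from the equations of three angles, and to treat the resulting equation in roots of unity with the theory of Mann \cite{Mann} and of Conway and Jones \cite{CJ}. The sets of lines in $\R^3$ with pairwise rational angles, with no lattice involved, were classified in \cite{KKPR}. Related finiteness results for directions in cyclotomic model sets arise in discrete tomography \cite{HS}. The set of all angles of a plane lattice, rational or not, is studied in \cite{FFK}. We know of no earlier bound for our problem that is polynomial in the rank.

\subsection{About the present paper}
A list like that of \cite{DLVZ} cannot be expected in general. Indeed, the right angles of a lattice can encode the rational points of any projective variety (Proposition~\ref{prop:universal}). We therefore study two quantities that remain bounded: the number of rational amplitudes, and the largest number of directions at pairwise rational angles.

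\medskip

\emph{First goal}. We count the roots of unity of the form $b/a$, where $a$ and $b$ range over two given finite-dimensional spaces of complex numbers. The bound we obtain is asymptotically sharp, including its constant.

\medskip

\emph{Second goal}. We apply this bound and a variant of it to angles, and we construct examples. In the plane the examples match the upper bounds. For general lattices in $\R^n$ a gap remains between the exponents; see Remark~\ref{rem:open}.

\subsection{Polygons with rational angles}
The link with polygons noted in \cite{DLVZ} persists in every rank. The sides of a strictly convex polygon with rational angles have directions at pairwise rational angles, and each direction occurs at most twice. Conversely, given $m\ge2$ such directions in a group, the Minkowski sum of $m$ corresponding segments is a $2m$-gon with vertices in the group. By Theorem~\ref{thm:plane}, the largest number of vertices of such a polygon in a group of rank $r$ thus has exact order $r^2\log\log r$.

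\subsection{Proofs}
We use no elimination and no computer calculation. We regard a complex number as a function on a finite family of field automorphisms, and we weight this family so that a given space of functions is evenly spread over it. This normalisation is the radial isotropic position of Barthe \cite{Barthe} and Forster \cite{Forster}. The idea of combining it with an orthogonality estimate comes from Forster's lower bound for the sign-rank of a matrix. Roots of unity are not orthogonal as functions on the Galois group, and the factor $\log\log r$ is the cost of correcting this.

\section{Notation and conventions}

We write $U$ for the group of roots of unity and $\mu_M$ for its subgroup of order $M$. Throughout, $K$ is a subfield of $\R$ such that
\[
d=[K\cap\Q(U):\Q]
\]
is finite. For a number field we have $d\le[K:\Q]$.

A \emph{$K$-space of rank $r$} is an $r$-dimensional $K$-subspace $V$ of a euclidean space $\R^n$. We study a finitely generated subgroup of $\R^n$ through its $\Q$-span; for a lattice, $r=n$. A \emph{line of $V$} is a real line spanned by a non-zero vector of $V$. A \emph{rational angle} of $V$ is an unordered pair of distinct lines of $V$ whose \emph{amplitude} $\theta\in(0,\pi/2]$ lies in $\Q\pi$. A \emph{rational tuple} is a set of lines of $V$ any two of which form a rational angle. We let $\amp(V)$ be the number of distinct amplitudes of the rational angles of $V$, and $\tup(V)$ the supremum of the sizes of its rational tuples.

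We identify $\R^2$ with $\C$. The line $\R z$ is determined by its \emph{squared direction} $z/\bar z$. Two lines at an angle $\theta$ have squared directions with quotient $e^{\pm2i\theta}$.

We put $L(x)=\log\log(16x)$, so that $L(x)>1$ for $x\ge1$, and we let $\gamma$ be Euler's constant. All implied constants are absolute. We use the prime number theorem and Mertens' formula $\prod_{p\le z}(1-1/p)^{-1}\sim e^\gamma\log z$.

\subsection{Statement of the results}

\begin{theorem}\label{thm:plane}
\leavevmode
\begin{enumerate}
\item Every $K$-space $V\subset\C$ of rank $r\ge2$ satisfies
\[
\tup(V)\ll d\,r^2L(dr),\qquad \amp(V)\ll d\,r^4L(dr).
\]
As $dr\to\infty$, both implied constants may be taken to be $e^\gamma/2+o(1)$.
\item For all integers $D\ge1$ and $r\ge2$ there are a real number field $K$ of degree at most $D$ and a $K$-space $V\subset\C$ of rank $r$ with
\[
\tup(V)\gg D\,r^2L(Dr),\qquad \amp(V)\gg D\,r^4L(Dr).
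\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:higher}
\leavevmode
\begin{enumerate}
\item Every $\Q$-space $V\subset\R^n$ of rank $r$ satisfies
\[
\amp(V)\ll r^8L(r),\qquad \tup(V)\ll r^{12}L(r)^2.
\]
\item If the coordinates of the vectors of $V$ are totally real algebraic numbers, then $\amp(V)\ll r^4L(r)$. For such spaces this order is best possible.
\item For every $n\ge2$ there is a lattice in $\R^n$ with $\gg n^4L(n)$ rational amplitudes.
\end{enumerate}
\end{theorem}

The arithmetic statement behind Theorem~\ref{thm:plane} is the following.

\begin{theorem}\label{thm:quot}
Let $A,B\subset\C$ be $K$-subspaces of dimensions at most $N$ and $N'$, where $N,N'\ge1$. Put $X=dNN'$.
\begin{enumerate}
\item For every $M\ge1$ we have $\sum_{\zeta\in\mu_M}\dim_K(\zeta A\cap B)\le XM/\varphi(M)$.
\item We have $\sum_{\zeta\in U}\dim_K(\zeta A\cap B)\ll XL(X)$. As $X\to\infty$, the implied constant may be taken to be $e^\gamma+o(1)$.
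\item For $K=\Q$ and $NN'\to\infty$, there are such $A,B$ with $\zeta A\cap B\ne0$ for $(e^\gamma+o(1))XL(X)$ roots of unity $\zeta$.
\end{enumerate}
\end{theorem}

\subsection{Outline of the argument}
\begin{itemize}
\item Step 1: Viewed as functions on the Galois group, any $s$ roots of unity are uniformly close to a system satisfying Bessel's inequality with constant about $e^\gamma\log\log s$ (Section~\ref{sec:orth}).
\item Step 2: For suitable weights, this bounds the operators of multiplication by these functions (Section~\ref{sec:galois}).
\item Step 3: A relation $b=\zeta a$ or $b=(\zeta+\zeta^{-1})a$ forces one of the operators to be large, so there are few such relations (Section~\ref{sec:quot}).
\end{itemize}
The geometric applications occupy Sections~\ref{sec:plane} and~\ref{sec:higher}. The table collects the extremal values for $K=\Q$. Its last two rows hold up to absolute constants.

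\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
Groups & Largest rational tuple & Number of amplitudes & Reference\\
\hline
Plane lattices & $6$ & at most $6$ & \cite{DVZ,DLVZ}\\
\hline
Rank $r$ in the plane & $r^2L(r)$ & $r^4L(r)$ & Theorem~\ref{thm:plane}\\
\hline
Lattices in $\R^n$ & $n^2$ to $n^{12}L(n)^2$ & $n^4L(n)$ to $n^8L(n)$ & Theorem~\ref{thm:higher}\\
\hline
\end{tabular}
\end{center}

The lower bound $n^2$ is given by the lines of the root system $B_n$.

\section{Almost orthogonality of roots of unity}\label{sec:orth}

Fix $M\ge1$. We give $G=(\Z/M\Z)^\times$ the uniform probability measure, and for $\zeta\in\mu_M$ we define $\chi_\zeta\in L^2(G)$ by $\chi_\zeta(h)=\zeta^h$. Extending $g\in L^2(G)$ by zero to $\Z/M\Z$ and applying Parseval's identity, we find
\begin{equation}\label{eq:parseval}
\sum_{\zeta\in\mu_M}|\langle g,\chi_\zeta\rangle|^2=\frac{M}{\varphi(M)}\|g\|^2 .
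\end{equation}
We say that a family $(e_\zeta)$ has \emph{Bessel bound} $\Lambda$ if $\sum_\zeta|\langle g,e_\zeta\rangle|^2\le\Lambda\|g\|^2$ for all $g$. In the applications $M$ is unknown, so we need a Bessel bound that depends only on the size of the family.

\begin{proposition}\label{prop:orth}
There are sequences $\varepsilon_s\le1/50$ and $\Lambda_s$, with $\varepsilon_s\to0$ and $\Lambda_s\sim e^\gamma L(s)$, such that the following holds. For every $M$ and every $S\subset\mu_M$ with $s\ge1$ elements, there is a family $(e_\zeta)_{\zeta\in S}$ in $L^2(G)$ with Bessel bound $\Lambda_s$ and with
\[
\max_G|e_\zeta-\chi_\zeta|\le\varepsilon_s\qquad(\zeta\in S).
\]
\end{proposition}

\begin{proof}
Consider first a modulus $q$ which is a power of a prime $p$, and fix $\eta\in\mu_q$. For $\xi\in\mu_q\setminus\{\eta\}$ put
\[
\chi_{\xi,\eta}=\chi_\xi-\langle\chi_\xi,\chi_\eta\rangle\chi_\eta .
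\]
The inner product here is the mean of the conjugates of $\xi/\eta$, which is $0$ or $-1/(p-1)$. Hence $|\chi_{\xi,\eta}-\chi_\xi|\le1/(p-1)$ everywhere. Applying \eqref{eq:parseval} to $g$ and to $g-\langle g,\chi_\eta\rangle\chi_\eta$ gives
\begin{align}
\|g\|^2&=\Big(1-\frac1p\Big)\sum_{\xi}|\langle g,\chi_\xi\rangle|^2,\label{eq:small}\\
\|g\|^2&=|\langle g,\chi_\eta\rangle|^2+\Big(1-\frac1p\Big)\sum_{\xi\ne\eta}|\langle g,\chi_{\xi,\eta}\rangle|^2 .\label{eq:large}
\end{align}
We shall use \eqref{eq:small} for the primes up to
\[
z=\lceil100\,L(s)\log_2(2s)\rceil,
\]
and \eqref{eq:large} for the others.

Write $M=q_1\cdots q_t$, where the $q_j$ are powers of distinct primes $p_j$. Then $G=G_1\times\dots\times G_t$, and each $\zeta\in\mu_M$ is the product of its components $\zeta_j\in\mu_{q_j}$. For $\zeta\in S$, let $S_j(\zeta)$ be the set of elements of $S$ whose first $j$ components agree with those of $\zeta$. We call it a class of level $j$. In each class of level $j-1$, fix a most frequent value of the $j$-th component. Let $\eta_j(\zeta)$ be the value fixed in $S_{j-1}(\zeta)$, and define
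\[
(e_{\zeta,j},\,c_{\zeta,j})=
\begin{cases}
(\chi_{\zeta_j},\ 1-1/p_j)&\text{if }p_j\le z,\\
(\chi_{\zeta_j},\ 1)&\text{if }p_j>z\text{ and }\zeta_j=\eta_j(\zeta),\\
(\chi_{\zeta_j,\eta_j(\zeta)},\ 1-1/p_j)&\text{if }p_j>z\text{ and }\zeta_j\ne\eta_j(\zeta).
\end{cases}
\]
Put $e_\zeta=e_{\zeta,1}\otimes\dots\otimes e_{\zeta,t}$ and $c_\zeta=\prod_jc_{\zeta,j}$.

The pairs $(e_{\zeta,i},c_{\zeta,i})$ with $i\le j$ depend only on the class $C=S_j(\zeta)$. Given $g\in L^2(G)$, let $g_C\in L^2(G_{j+1}\times\dots\times G_t)$ be the inner product of $g$ with $e_{\zeta,1}\otimes\dots\otimes e_{\zeta,j}$ in the first $j$ variables. Let $c_C=\prod_{i\le j}c_{\zeta,i}$. For $j<t$, apply \eqref{eq:small} or \eqref{eq:large} to $g_C$ in its first variable, and average over the other variables. This gives
\[
\sum_{C'}c_{C'}\|g_{C'}\|^2\le c_C\|g_C\|^2,
\]
where $C'$ runs over the classes of level $j+1$ contained in $C$. By induction on the level,
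\begin{equation}\label{eq:weighted}
\sum_{\zeta\in S}c_\zeta|\langle g,e_\zeta\rangle|^2\le\|g\|^2 .
\end{equation}

In the third case of the definition we have $|S_j(\zeta)|\le\frac12|S_{j-1}(\zeta)|$. For a given $\zeta$, this case therefore occurs for at most $\log_2s$ indices $j$. (This is the usual count of light edges in a rooted tree, as in \cite{ST}.) For each of these indices $1/(p_j-1)\le1/z$. Put $\varepsilon_s=\exp\big(1/(100L(s))\big)-1$, so that $(1+1/z)^{\log_2s}\le1+\varepsilon_s$. Then
\[
|e_\zeta-\chi_\zeta|\le\varepsilon_s,\qquad
c_\zeta^{-1}\le\Lambda_s:=(1+\varepsilon_s)\prod_{p\le z}\Big(1-\frac1p\Big)^{-1}.
\]
By \eqref{eq:weighted}, the family has Bessel bound $\Lambda_s$. Since $\log z\sim L(s)$, Mertens' formula gives $\Lambda_s\sim e^\gamma L(s)$.
\end{proof}

\section{Weighted Galois conjugates}\label{sec:galois}

Let $\Gamma$ be the group of all field automorphisms of $\C$ that fix $K$ pointwise. Its fixed field is $K$. It acts coordinatewise on $\C^k$, whose standard hermitian product we denote by $(\cdot|\cdot)$. In this section $A,B\subset\C^k$ are $K$-subspaces of dimensions $N,N'\ge1$, and $a_1,\dots,a_N$ is a basis of $A$.

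\begin{lemma}\label{lem:indep}
There are $\psi_1,\dots,\psi_N\in\Gamma$ and coordinate indices $l_1,\dots,l_N$ such that the determinant $\Delta=\det\big(\psi_i(a_j)_{l_i}\big)_{i,j}$ is non-zero.
\end{lemma}

\begin{proof}
Otherwise there is a non-zero $c\in\C^N$ with $\sum_jc_j\sigma(a_j)=0$ for all $\sigma\in\Gamma$. Choose $c$ with minimal support and with one entry equal to $1$. For $\tau\in\Gamma$, the vector $\tau(c)-c$ satisfies the same equations and has smaller support, so it is zero. Thus $c\in K^N$, which contradicts the independence of the $a_j$.
\end{proof}

Fix $M$, and let $\kappa:\Gamma\to G=(\Z/M\Z)^\times$ describe the action on $\mu_M$. Its image $H$ has index $[K\cap\Q(\mu_M):\Q]\le d$. For each $h\in H$ choose $\sigma_h\in\Gamma$ with $\kappa(\sigma_h)=h$. Let $\Sigma$ be the family of automorphisms $\sigma_h\psi_i$, indexed by $(h,i)\in H\times\{1,\dots,N\}$, with repetitions allowed. On $\Sigma$, the map $\kappa$ takes each value in $H$ exactly $N$ times.

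To $a\in\C^k$ we attach the function $\hat a:\Sigma\to\C^k$, $\sigma\mapsto\sigma(a)$. The map $a\mapsto\hat a$ is $K$-linear, and
\begin{equation}\label{eq:mult}
\widehat{\zeta a}=(\chi_\zeta\circ\kappa)\,\hat a\qquad(\zeta\in\mu_M).
\end{equation}
Let $\cA$ and $\cB$ be the complex spans of the images of $A$ and $B$. Then $\dim\cB\le N'$. By Lemma~\ref{lem:indep}, the functions $\hat a_1,\dots,\hat a_N$ form a basis of $\cA$.

A weight $\rho:\Sigma\to\R_{>0}$ defines the inner product $\langle x,y\rangle_\rho=\sum_\sigma\rho(\sigma)\,(x(\sigma)|y(\sigma))$. For an orthonormal basis $(x_i)$ of $\cA$, we put
\[
D_\cA(\sigma)=\rho(\sigma)\sum_i|x_i(\sigma)|^2 .
\]
This does not depend on the basis, and $\sum_\sigma D_\cA(\sigma)=N$. We define $D_\cB$ in the same way. The next lemma is the form of the normalisation of \cite{Barthe,Forster} that we need. Galois conjugation takes the place of the usual assumption of general position.

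\begin{lemma}\label{lem:weight}
For every $\delta>0$ there is a weight such that $D_\cA(\sigma)\le(N+\delta)/|\Sigma|$ for all $\sigma\in\Sigma$.
\end{lemma}

\begin{proof}
Let $Q_\sigma$ be the Gram matrix of $\sigma(a_1),\dots,\sigma(a_N)$. For $t\in\R^\Sigma$ put $Q(t)=\sum_\sigma e^{t_\sigma}Q_\sigma$. This is the Gram matrix of the $\hat a_j$ for the weight $\rho(\sigma)=e^{t_\sigma}$, and
\[
\frac{\partial}{\partial t_\sigma}\log\det Q(t)=e^{t_\sigma}\operatorname{tr}\big(Q(t)^{-1}Q_\sigma\big)=D_\cA(\sigma).
\]
Fix $h\in H$. In the sum defining $Q(t)$, keep only the terms indexed by $(h,1),\dots,(h,N)$, and in the $i$-th of them keep only the contribution of the coordinate $l_i$. What we discard is positive semidefinite, so
\[
\det Q(t)\ge|\sigma_h(\Delta)|^2\exp\Big(\sum_it_{(h,i)}\Big).
\]
Taking logarithms and averaging over $h$, we see that
\[
F(t)=\log\det Q(t)-\frac N{|\Sigma|}\sum_\sigma t_\sigma
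\]
is bounded below. Hence $F(t)+\frac{\delta}{|\Sigma|}\sqrt{1+|t|^2}$ attains a minimum. At that point each partial derivative of $F$ is at most $\delta/|\Sigma|$, as required.
\end{proof}

We fix such a weight. For a function $f$ on $G$, let $T(f):\cA\to\cB$ be multiplication by $f\circ\kappa$, followed by orthogonal projection onto $\cB$. This is linear in $f$, and its operator norm satisfies $\|T(f)\|\le\max|f|$. We write $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm.

\begin{proposition}\label{prop:key}
If $(e_\zeta)$ is a family in $L^2(G)$ with Bessel bound $\Lambda$, then
\[
\sum_\zeta\|T(e_\zeta)\|_\HS^2\le\Lambda\,d\,(N+\delta)N'.
\]
\end{proposition}

\begin{proof}
Take orthonormal bases $(x_i)$ of $\cA$ and $(y_j)$ of $\cB$, and put
\[
w_{ij}(\sigma)=\rho(\sigma)\,(x_i(\sigma)|y_j(\sigma)),\qquad
g_{ij}(h)=|G|\sum_{\kappa(\sigma)=h}\overline{w_{ij}(\sigma)}\quad(h\in G).
\]
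The matrix entries of $T(f)$ are the numbers $\langle f,g_{ij}\rangle$. The sum to be estimated is therefore at most $\Lambda\sum_{i,j}\|g_{ij}\|^2$. Each fibre of $\kappa$ in $\Sigma$ has at most $N$ elements, and $|G|N\le d|\Sigma|$. Using the Cauchy--Schwarz inequality twice, we get
\[
\sum_{i,j}\|g_{ij}\|^2\le|G|N\sum_{i,j}\sum_\sigma|w_{ij}(\sigma)|^2
\le d|\Sigma|\sum_\sigma D_\cA(\sigma)D_\cB(\sigma)\le d(N+\delta)N'.\qedhere
\]
\end{proof}

\section{Counting quotients}\label{sec:quot}

\subsection{Roots of unity}

\begin{proof}[Proof of Theorem~\ref{thm:quot}]
Enlarging $A$ and $B$, we may assume that their dimensions are $N$ and $N'$. Put $m_\zeta=\dim_K(\zeta A\cap B)$. We use Section~\ref{sec:galois} with $k=1$.

For $\zeta\in\mu_M$, the image of $A\cap\zeta^{-1}B$ spans a subspace $\cA_\zeta\subset\cA$ of dimension $m_\zeta$. By \eqref{eq:mult}, multiplication by $\chi_\zeta\circ\kappa$ maps $\cA_\zeta$ into $\cB$. Since $|\chi_\zeta|=1$, the operator $T(\chi_\zeta)$ is an isometry on $\cA_\zeta$, and so $\|T(\chi_\zeta)\|_\HS^2\ge m_\zeta$. Part (1) now follows from \eqref{eq:parseval} and Proposition~\ref{prop:key} on letting $\delta\to0$.

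For (2), let $S$ be a set of $s\ge1$ roots of unity with $m_\zeta\ge1$. Choose $M$ with $S\subset\mu_M$, and take $(e_\zeta)$ from Proposition~\ref{prop:orth}. Since $\|T(e_\zeta)-T(\chi_\zeta)\|\le\varepsilon_s$, we have $\|T(e_\zeta)x\|\ge(1-\varepsilon_s)\|x\|$ on $\cA_\zeta$. Proposition~\ref{prop:key} gives, as $\delta\to0$,
\[
s\le\sum_{\zeta\in S}m_\zeta\le\frac{\Lambda_s}{(1-\varepsilon_s)^2}\,X .
\]
In particular $s\ll XL(s)$, whence $s\ll X^2$. Thus only finitely many $m_\zeta$ are non-zero, and we may let $S$ consist of all the corresponding $\zeta$. In the range $s\ll X^2$, the factor $\Lambda_s/(1-\varepsilon_s)^2$ is $O(L(X))$, and it is at most $(e^\gamma+o(1))L(X)$ as $X\to\infty$. This proves (2).

For (3), we may assume by symmetry that $N\ge N'$. Let $P=N^{1/2+o(1)}$ be the product of the primes up to $\frac12\log N$. Let $\ell$ be the largest prime not exceeding $N/\varphi(P)$, and put $m=P\ell$. Then $\varphi(m)\le N$ and
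\[
m\sim NP/\varphi(P)\sim e^\gamma NL(X).
\]
Let $A$ contain $\Q(\mu_m)$, and let $B$ be spanned by roots of unity $\eta_1,\dots,\eta_{N'}$ of distinct prime orders not dividing $m$. The $mN'$ roots of unity $\zeta=\omega\eta_i$, with $\omega\in\mu_m$, are distinct and satisfy $\zeta A\cap B\ne0$.
\end{proof}

\subsection{Cosines}
Outside the plane we have access only to the cosine of an angle, and we need the following variant.

\begin{proposition}\label{prop:cos}
Let $A\subset\C^k$ be a $K$-subspace of dimension at most $N$. There are $O(dN^2L(dN))$ roots of unity $\zeta$ for which one can find $a,b\in A$, with $a\ne0$, such that
\begin{equation}\label{eq:cos}
|\sigma b|\le6|\sigma a|\quad\text{and}\quad(\sigma b|\sigma a)=\sigma(\zeta+\zeta^{-1})\,|\sigma a|^2\qquad\text{for all }\sigma\in\Gamma .
\end{equation}
\end{proposition}

For $k=1$, condition \eqref{eq:cos} simply says that $b=(\zeta+\zeta^{-1})a$.

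\begin{proof}
Let $S\subset\mu_M$ be a finite set of such roots of unity. We use Section~\ref{sec:galois} with $B=A$ and $\delta=1$. For $\zeta\in S$ put $x=\hat a/\|\hat a\|_\rho$ and $y=\hat b/\|\hat a\|_\rho$. Then $\|y\|_\rho\le6$, and \eqref{eq:cos} gives
\[
\langle T(\chi_\zeta)y,x\rangle_\rho=\sum_\sigma\rho(\sigma)\,\sigma(\zeta^2+1)\,|x(\sigma)|^2=\langle T(\chi_{\zeta^2})x,x\rangle_\rho+1 .
\]
Hence $6\|T(\chi_\zeta)\|+\|T(\chi_{\zeta^2})\|\ge1$. So $\zeta$ or $\zeta^2$ belongs to
\[
S'=\{\xi\in\mu_M:\|T(\chi_\xi)\|\ge1/7\},
\]
and $|S|\le3s$, where $s=|S'|$. Propositions~\ref{prop:orth} and~\ref{prop:key}, applied to $S'$, give
\[
s\Big(\frac17-\frac1{50}\Big)^2\le\Lambda_s\,d\,(N+1)N .
\]
As in the previous proof, this implies $s\ll dN^2L(dN)$.
\end{proof}

\section{Spaces in the plane}\label{sec:plane}

\subsection{Upper bounds}
We bound rational tuples in a stronger form, in which each line is counted with its multiplicity.

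\begin{proposition}\label{prop:mult}
Let $V\subset\C$ be a $K$-space of rank $r$, and let $\mathcal T$ be a rational tuple of $V$. Then
\[
\sum_{\ell\in\mathcal T}\dim_K(V\cap\ell)\ll d\,r^2L(dr),
\]
with implied constant $e^\gamma/2+o(1)$ as $dr\to\infty$. If all the angles of $\mathcal T$ are multiples of $\pi/M$ with $M$ even, the sum is at most $\frac12dr^2M/\varphi(M)$.
\end{proposition}

\begin{proof}
Rotate $V$ so that $\R\in\mathcal T$. The squared directions of the lines of $\mathcal T$ then lie in $U$, and in $\mu_M$ under the last hypothesis. Put $V_\zeta=\{z\in V:z=\zeta\bar z\}$. Since $K$ is real, $\overline V$ is a $K$-space of rank $r$, and
\[
V_\zeta\oplus V_{-\zeta}\subset\zeta\overline V\cap V .
\]
We sum the dimensions over $U$ or over $\mu_M$, and apply Theorem~\ref{thm:quot} with $A=\overline V$ and $B=V$.
\end{proof}

\begin{remark}\label{rem:cyclotomic}
Let $K=\Q$ and $V=\Q(\mu_M)$, with $M\ge4$ even. Every $\zeta\in\mu_M$ is a squared direction: take $1+\zeta$, or a purely imaginary element if $\zeta=-1$. Each of these $M$ lines has multiplicity $\varphi(M)/2$, so the last bound of the proposition is an equality. For $M=4$ and $M=6$ these are the rational quadruple of $\Q(\sqrt{-1})$ and the rational sextuple of $\Q(\sqrt{-3})$ that appear in \cite{DVZ,DLVZ}. Taking $M=\prod_{p\le y}p$ with $y\to\infty$ shows that the constant $e^\gamma/2$ in the proposition is optimal.
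\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:plane} (1)]
The bound for $\tup(V)$ follows from Proposition~\ref{prop:mult}. Let $W$ be the $K$-span of the products $z\bar w$ with $z,w\in V$, so that $\dim_KW\le r^2$. If $z$ and $w$ form an angle of amplitude $\theta$, then $z\bar w/(\bar zw)=e^{\pm2i\theta}$. Hence $\zeta W\cap W\ne0$ for both $\zeta=e^{2i\theta}$ and $\zeta=e^{-2i\theta}$. The same holds for $\zeta=1$, so it holds for at least $2\amp(V)$ roots of unity. We conclude by Theorem~\ref{thm:quot} with $A=B=W$.
\end{proof}

\subsection{Spaces with many rational angles}

\begin{lemma}\label{lem:fields}
Let $D\ge1$ and $R\ge2$ be integers. There are a multiple $m$ of $4$ and a real subfield $K$ of $\Q(\mu_m)$ such that
\[
[K:\Q]\le D,\qquad[\Q(\mu_m):K]\le R,\qquad m\gg DR\,L(DR).
\]
\end{lemma}

\begin{proof}
Let $P$ be the largest of the numbers $1,\ 3,\ 3\cdot5,\ 3\cdot5\cdot7,\dots$ that does not exceed $\max(D,R/2)$. Then $P/\varphi(P)\gg L(DR)$. Put $P_0=P$ if $P\le D$, and $P_0=1$ otherwise. In both cases $\varphi(P_0)\le D$ and $2\varphi(P/P_0)\le R$. We can therefore choose $b\ge a\ge2$ with
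\[
D/2<2^{a-2}\varphi(P_0)\le D,\qquad R/2<2^{b-a+1}\varphi(P/P_0)\le R .
\]
Put $m=2^bP$ and $K=\Q(\mu_{2^aP_0})\cap\R$. The two displayed quantities are then $[K:\Q]$ and $[\Q(\mu_m):K]$. Thus $\varphi(m)>DR/4$, and $m=2\varphi(m)P/\varphi(P)\gg DR\,L(DR)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane} (2)]
If $r<6$, apply the lemma with $R=2$ and take any $V\supset\Q(\mu_m)$ of rank $r$. By Remark~\ref{rem:cyclotomic}, it has a rational tuple of $m$ lines, and this tuple has $m/2$ amplitudes.

If $r\ge6$, apply the lemma with $R=\lceil r/2\rceil$ and put $s=\lfloor r/2\rfloor$. Choose roots of unity $\eta_1,\dots,\eta_s$ of distinct prime orders not dividing $m$. Let $V\subset\Q(U)$ be a $K$-space of rank $r$ containing
\[
\Q(\mu_m)+K\eta_1+\dots+K\eta_s .
\]
A non-zero sum $\xi+\xi'$ of two roots of unity has squared direction $\xi\xi'$. The vectors $\omega+\eta_i$, with $\omega\in\mu_m$, therefore give a rational tuple of $ms\gg Dr^2L(Dr)$ lines.

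Next, let $i,j,k$ be distinct, with $j<k$. The squared directions of $\omega+\eta_i$ and $\eta_j+\eta_k$ have quotient
\[
\omega\,\eta_i\,\eta_j^{-1}\eta_k^{-1}.
\]
These $ms\binom{s-1}2$ roots of unity are distinct and different from $1$. They form a set stable under negation, so at least half of them have real part $\le0$. An amplitude corresponds to at most two of them. Hence $V$ has at least
\begin{equation}\label{eq:many}
\frac{ms}4\binom{s-1}2\gg Dr^4L(Dr)
\end{equation}
rational amplitudes in the interval $[\pi/4,\pi/2]$.
\end{proof}

\subsection{Rank 2 over a real field}
Let $V\subset\C$ be the $K$-span of two $\R$-independent vectors. We call $V$ a \emph{CM space} if the scalar product on $V$ is proportional to a $K$-valued form. For $K=\Q$ this agrees with the notion in \cite{DVZ}. For the other spaces we can bound the number of the angles themselves, as \cite{DLVZ} does over $\Q$.

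\begin{corollary}
A $K$-space of rank $2$ that spans the plane and is not CM has $O(dL(d))$ rational angles.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:plane}, it suffices to show that each amplitude occurs at most twice. We describe angles by binary forms of discriminant $1$, a description also used over $\Q$ in \cite[\S5]{FFK}.

Fix a basis of $V$. An ordered pair of distinct lines $(\R u,\R v)$ of $V$ is determined by the element $F=uv/\det(u,v)$ of $\operatorname{Sym}^2_KV$, which has discriminant $1$. The scalar product induces a $K$-linear map $\beta:\operatorname{Sym}^2_KV\to\R$. If the angle has amplitude $\theta$ and its sides are suitably ordered, then $\beta(F)=c\cot\theta$, where $c$ is the area spanned by the basis.

As $V$ is not CM, the kernel of $\beta$ has dimension at most $1$. Suppose that three elements of discriminant $1$ have the same image. They lie on an affine line $F_0+KF_1$ with $\beta(F_1)=0$. The discriminant is a quadratic polynomial on this line, so it is constant, and $F_1$ has discriminant $0$. Then $F_1$ is a non-zero multiple of a square $w^2$. This is impossible, since $\beta(w^2)=|w|^2\ne0$.
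\end{proof}

\section{Spaces in higher dimension}\label{sec:higher}

In this section $K=\Q$, and we prove Theorem~\ref{thm:higher}.

\subsection{Bounding the number of amplitudes}\label{subsec:amp}
Let $V\subset\R^n$ have rank $r$. Let $u,v\in V$ form a rational angle of amplitude $\theta$, and put $\zeta=e^{2i\theta}$. The numbers
\[
a=|u|^2|v|^2,\qquad b=4(u\cdot v)^2-2|u|^2|v|^2
\]
satisfy $b=(\zeta+\zeta^{-1})a$. They lie in the $\Q$-span of the products of two entries of the Gram matrix of a basis of $V$. This span has dimension at most $r^4$, so Proposition~\ref{prop:cos} gives $\amp(V)\ll r^8L(r)$.

If $u$ is fixed, then $a$ and $b$ are quadratic forms in $v$, and their values lie in a $\Q$-space of dimension at most $2r^2$. The same proposition gives the following.

\begin{lemma}\label{lem:side}
The rational angles of $V$ with one prescribed side have $O(r^4L(r))$ amplitudes.
\end{lemma}

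Suppose now that the coordinates of the vectors of $V$ are totally real. Let $A\subset\R^n\otimes\R^n$ be the $\Q$-span of the tensors $u\otimes v$ with $u,v\in V$, so that $\dim A\le r^2$. This time we attach to a rational angle the vectors
\[
a=u\otimes v,\qquad b=4\,v\otimes u-2\,u\otimes v .
\]
They satisfy $b\cdot a=(\zeta+\zeta^{-1})\,a\cdot a$. For every $\sigma\in\Gamma$ the vectors $\sigma a$ and $\sigma b$ are real, so applying $\sigma$ gives the equality in \eqref{eq:cos}. The inequality in \eqref{eq:cos} holds because $|\sigma v\otimes\sigma u|=|\sigma u\otimes\sigma v|$. Proposition~\ref{prop:cos} now gives $\amp(V)\ll r^4L(r)$.

The spaces in \eqref{eq:many} with $D=1$ lie in $\Q(U)$, so the real and imaginary parts of their elements are totally real. They attain this order, and part (2) of the theorem is proved.

\subsection{Bounding rational tuples}
Let $u_1,\dots,u_m$ be unit vectors spanning the lines of a rational tuple of $V$. They need not belong to $V$. Let $E$ be their $\Q$-span, and put $R=\dim_\Q E$ and $g_{ij}=u_i\cdot u_j$.

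Choose among the $u_i$ a basis of their real span; it has at most $r$ elements. An element of $E$ is determined by its scalar products with this basis. By Lemma~\ref{lem:side}, for each $i$ the numbers $g_{ij}$ take $O(r^4L(r))$ values. Hence
\begin{equation}\label{eq:R}
R\ll r^5L(r).
\end{equation}

Choose $M$ so that each $g_{ij}$ has the form $(\xi+\xi^{-1})/2$ with $\xi\in\mu_M$. Let $q$ be the exact power of a prime $p\mid M$ that divides $M$. The linear relations over $\Q$ among the elements of $\mu_q$ are spanned by the sums over the cosets of $\mu_p$. For each $\omega$ of order $p$ there is therefore a $\Q$-linear map $\lambda_\omega:\Q(\mu_q)\to\Q$ that sends $1$ to $1$, sends $\omega$ to $-1$, and vanishes on the rest of $\mu_q$.

Fix $\omega_p$ of order $p$ for each $p\mid M$. Put $\omega_p'=\omega_p^2$ if $p\ge5$, and $\omega_p'=\omega_p$ otherwise. On $\Q(\mu_M)=\bigotimes_q\Q(\mu_q)$ define
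\[
\lambda=\bigotimes_p\lambda_{\omega_p},\qquad\lambda'=\bigotimes_p\lambda_{\omega'_p}.
\]
Suppose that neither $\lambda$ nor $\lambda'$ vanishes at $\xi+\xi^{-1}$. Then the $p$-component of $\xi$ lies both in $\{1,\omega_p^{\pm1}\}$ and in $\{1,(\omega_p')^{\pm1}\}$. It is thus trivial for $p\ge5$, and $\xi\in\mu_6$. For $i\ne j$ we have $g_{ij}\ne\pm1$, so $\lambda(g_{ij})\lambda'(g_{ij})\ne0$ forces $g_{ij}=\pm\frac12$. It follows that the matrix
\[
\big(\lambda(g_{ij})\,\lambda'(g_{ij})\,(4g_{ij}^2-1)\big)_{i,j}
\]
is three times the identity.

We finish with the rank argument familiar from spherical codes \cite{DGS}. The matrices $(\lambda(g_{ij}))$ and $(\lambda'(g_{ij}))$ come from $\Q$-bilinear forms on $E$, so they have rank at most $R$. The matrix $(4g_{ij}^2-1)$ has rank at most $r^2+1$. The rank of an entrywise product is at most the product of the ranks. By \eqref{eq:R},
\[
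m\le R^2(r^2+1)\ll r^{12}L(r)^2 .
\]
This completes the proof of part (1).

\subsection{From the plane to a lattice}
The groups behind \eqref{eq:many} are dense in the plane. We now show that a fixed proportion of their amplitudes can be realised in a discrete group.

\begin{proposition}\label{prop:lift}
Let $V\subset\C$ be a $\Q$-space of rank $r$ with $J$ rational amplitudes in $[\pi/4,\pi/2]$. Then some lattice in $\R^{2r+8}$ has at least $J/12$ rational amplitudes.
\end{proposition}

\begin{proof}
Choose one angle for each of these amplitudes $\theta$, with sides of arguments $\phi$ and $\phi+\theta$ modulo $\pi$. After a uniformly random rotation of $V$, the argument $\phi$ lies in $[\pi/3-\theta,\pi/6]$ with probability at least $1/12$. We may therefore rotate $V$ so that at least $J/12$ of the chosen angles are given by pairs $z_j,w_j\in V$, where $z_j$ is within $\pi/6$ of the real axis and $w_j$ is within $\pi/6$ of the imaginary axis.

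Extend the real and imaginary parts to linear forms $x,y$ on $V_\R=V\otimes_\Q\R$. Put
\[
g_1=y^2-\tfrac12x^2,\qquad g_2=x^2-\tfrac12y^2 .
\]
Then $g_1(z_j)<0$ and $g_2(w_j)<0$ for all $j$. Choose quadratic forms $h_1,h_2$, rational on $V$, such that $h_1-g_1$ and $h_2-g_2$ are positive definite and $h_1(z_j)<0$, $h_2(w_j)<0$ for all $j$. This is possible because these finitely many open conditions are met on adding a small positive definite form to each $g_i$.

On $V_\R\oplus V_\R\oplus\R^4\oplus\R^4$ consider the quadratic form
\[
q(z,w,s,s')=(x(z)+x(w))^2+(y(z)+y(w))^2+h_1(z)+h_2(w)+|s|^2+|s'|^2 .
\]
It is positive definite, because it equals
\[
\tfrac12(x(z)+2x(w))^2+\tfrac12(2y(z)+y(w))^2+(h_1-g_1)(z)+(h_2-g_2)(w)+|s|^2+|s'|^2 .
\]
With this form, $V\oplus V\oplus\Q^8$ is the $\Q$-span of a lattice in a euclidean space of dimension $2r+8$.

By Lagrange's four-square theorem, there are $s_j,s_j'\in\Q^4$ with $|s_j|^2=-h_1(z_j)$ and $|s'_j|^2=-h_2(w_j)$. The vectors $(z_j,0,s_j,0)$ and $(0,w_j,0,s_j')$ have the same lengths and the same scalar product as $z_j$ and $w_j$ have in the plane. They therefore form an angle of the same amplitude.
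\end{proof}

For $n\ge20$, part (3) of Theorem~\ref{thm:higher} follows by applying the proposition to the spaces in \eqref{eq:many}, with $D=1$ and $r=\lfloor(n-8)/2\rfloor$. If $n$ is odd we add an orthogonal copy of $\Z$. For $n<20$ the lattice $\Z^n$ suffices.

\subsection{The positions of the angles}
In rank $2$, the positions of the rational angles are governed by curves of genus at most $5$ \cite{DLVZ}. In higher dimension every variety occurs.

\begin{proposition}\label{prop:universal}
For every projective variety $Y$ over $\Q$ there is a lattice whose right angles are in bijection with $Y(\Q)$.
\end{proposition}

\begin{proof}
After a Veronese embedding, $Y\subset\mathbb P_{m-1}$ is defined by quadrics, with rational symmetric matrices $F_1,\dots,F_l$. Let $V=\Q^{2m}$, with standard basis $e_1,\dots,e_m,f_1,\dots,f_m$. Let $P\subset\operatorname{Sym}^2V$ consist of the elements $\sum Z_{ij}e_if_j$, where $Z$ is symmetric and $\operatorname{tr}(F_\nu Z)=0$ for all $\nu$.

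The standard scalar product $q_0$, viewed as a linear form on $\operatorname{Sym}^2V$, vanishes on $P$. Complete it to a basis $q_0,\dots,q_k$ of the annihilator of $P$. Choose real numbers $t_1,\dots,t_k$ such that $1,t_1,\dots,t_k$ are $\Q$-independent, and so small that $q=q_0+\sum t_iq_i$ is positive definite.

Two non-zero vectors $u,v\in V$ are $q$-orthogonal if and only if $uv\in P$. Since the elements of $P$ have bidegree $(1,1)$, this forces $u=\sum x_ie_i$ and $v=\sum y_jf_j$, up to order. The matrix $Z=(x_iy_j)$ is symmetric exactly when $y$ is proportional to $x$. The trace conditions then say that $[x]\in Y(\Q)$.
\end{proof}

\begin{remark}\label{rem:open}
It is natural to expect that $\amp(V)\ll r^4L(r)$ for every $\Q$-space of rank $r$. By Theorem~\ref{thm:higher} (3), this would give the exact order for lattices in $\R^n$. We have proved it for spaces in the plane and for spaces with totally real coordinates, but in general we reach only the exponent $8$. The difficulty is that a conjugate of the scalar product need not be positive, so the tensors of \S\ref{subsec:amp} need not satisfy \eqref{eq:cos}. We also do not know whether a rational tuple in a lattice of $\R^n$ always has $O(n^2)$ lines.
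\end{remark}

\end{document}
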